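\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On tails and generalized moments of monotone convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Monotone convolution semigroups}
For a probability measure $\mu$ on $\R$, let $G_\mu(z)=\int (z-u)^{-1}\mu(du)$ and $H_\mu=1/G_\mu$. Muraki's monotone convolution is determined by $H_{\mu\rhd\lambda}=H_\mu\circ H_\lambda$. By a \emph{semigroup} we mean a weakly continuous $\rhd$-convolution semigroup $\{\mu_t\}_{t\ge0}$ with $\mu_0=\delta_0$, and we write $G_t,H_t$ for the transforms of $\mu_t$. By the work of Muraki \cite{Mur} and Belinschi \cite{Bel} (see \cite[Theorem 1.3]{Has}), the equation
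\begin{equation}
\partial_tH_t(z)=A(H_t(z)),\qquad H_0(z)=z,
\end{equation}
gives a bijection between semigroups and vector fields
\begin{equation}\label{LK}
A(z)=-\gamma+\int_\R\frac{1+uz}{u-z}\,\tau(du),
\end{equation}
where $\gamma\in\R$ and $\tau$ is a finite positive measure. We put $\rho(du)=(1+u^2)\tau(du)$. The \emph{L\'evy measure} is $\nu(du)=u^{-2}\rho(du)$ on $\R\setminus\{0\}$.

A \emph{weight} is a locally bounded Borel function $g:\R\to[1,\infty)$. We study the following three statements.
\begin{itemize}
\item[(M1)] $\int g\,d\mu_t<\infty$ for some $t>0$.
\item[(M2)] $\int g\,d\mu_t<\infty$ for all $t>0$.
\item[(M3)] $\int_{|u|>1}g\,d\nu<\infty$.
\end{itemize}
Hasebe initiated the study of time-independent properties of semigroups in \cite{Has,Has2}. He proved that (M1)--(M3) are equivalent for $g(x)=1+x^{2n}$, and that $\supp\mu_t$ is bounded below exactly when $\supp\tau$ is \cite[Theorems 6.8 and 6.4]{Has}. Later work has treated Loewner chains and Markov processes \cite{FHS}, continuity of the variance \cite{HHM} and limit theorems \cite{AW,SH}. We know of no extension of the moment theorem beyond even integer orders.

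For classical convolution, Kruglov's theorem gives the equivalence for every submultiplicative weight, that is, when $g(x+y)\le Cg(x)g(y)$ \cite[Theorem 25.3]{Sat}. For free convolution, moments and tails have been compared with those of the L\'evy measure in \cite{Ben,CCH} and recently by Kitagawa \cite{Kit}. Both convolutions have a linearizing transform, whereas $H_t$ depends on $A$ through a nonlinear flow.

\subsection{Main results}
Our first result compares $\mu_t$ with $t\nu$ on arbitrary sets, with universal constants.

\begin{thm}\label{A}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $\{\mu_t\}$ be a semigroup, $t>0$, $U\subset\R\setminus\{0\}$ an open set and $E\subset U$ a Borel set. Put $r_U(x)=\dist(x,\R\setminus U)$. If $t|A(x+ir_U(x))|\le\eta\, r_U(x)$ for all $x\in E$, then
\[
\mu_t(E)\le(1+\eps)\,t\nu(U),\qquad t\nu(E)\le(1+\eps)\,\mu_t(U).
\]
\end{thm}

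\begin{cor}\label{tail}
For every semigroup, $t>0$ and $0<\eps<1$, we have for all large $x$
\[
(1-\eps)\,t\,\nu((1+\eps)x,\infty)\le\mu_t(x,\infty)\le(1+\eps)\,t\,\nu((1-\eps)x,\infty).
\]
The same holds for left tails.
\end{cor}

There is no error term and no assumption on the opposite tail, so the corollary contains both of Hasebe's theorems quoted above.

Next we find all weights for which the moment theorem holds. Let $d_u(x)$ be the nonnegative root $y$ of
\begin{equation}\label{du}
y\,(y+|x-u|)=\frac{|xu|}{g(u)},
\end{equation}
and put
\[
D(x)=\sup_{u\in\R}d_u(x),\qquad D_+(x)=\sup_{u>0}d_u(x)\quad(x>0).
\]
Informally, $d_u(x)$ is the distance by which an atom of $\nu$ at $u$ of mass $1/g(u)$ moves the point $x$ in unit time.

\begin{thm}\label{B}
Let $g$ be a weight. Then {\rm(M1), (M2)} and {\rm(M3)} are equivalent for every semigroup if and only if
\begin{equation}\label{star}
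\sup\Big\{\frac{g(x')}{g(x)};\ |x'-x|\le\frac12D(x)\Big\}<\infty .
\end{equation}
\end{thm}

Condition (\ref{star}) holds for $e^{c|x|}$ but fails for $1+e^{cx}$, so Kruglov's theorem is false for monotone convolution. Nevertheless, finiteness of $\int e^{cx}\mu_t(dx)$ does not depend on $t$. The correct criterion involves the opposite tail of $\nu$, through
\begin{equation}\label{bdef}
b(x)=\int_{(-\infty,-1)}\frac{x|u|}{x+|u|}\,\nu(du).
\end{equation}

\begin{thm}\label{C}
Let $g$ be a nondecreasing weight. Then {\rm(M1)} and {\rm(M2)} are equivalent for every semigroup if and only if
\begin{equation}\label{starplus}
\sup_{x>0}\frac{g(x+\frac12D_+(x))}{g(x)}<\infty .
\end{equation}
In that case both are equivalent to
\begin{equation}\label{M4}
\int_{(1,\infty)}\int_0^1g(u-s\,b(u))\,ds\,\nu(du)<\infty .
\end{equation}
\end{thm}

Nonincreasing weights are covered by reflection. For weights which are not monotone, we do not classify the equivalence of (M1) and (M2) alone.

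Section \ref{flow} collects estimates for the flow. In Section \ref{comp} we compare $\mu_t$ with $\rho$ along an orbit and deduce Theorem \ref{A}. Sections \ref{suffB} and \ref{suffC} prove that (\ref{star}) and (\ref{starplus}) are sufficient, and Section \ref{nec} proves that they are necessary. Section \ref{ex} gives examples and a consequence for the Bercovici--Pata bijection.

We write $I(x,r)=(x-r,x+r)$. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\section{The flow and the forward equation}\label{flow}
Formula (\ref{LK}) gives, on the upper half-plane $\C_+$,
\begin{equation}\label{pick}
|A'(z)|\le\int\frac{\rho(du)}{|u-z|^2}=\frac{\im A(z)}{\im z},
\end{equation}
and $A(z)=o(|z|)$ as $z\to\infty$ nontangentially. The function $\im H_t(z)$ is nondecreasing in $t$. We also use
\begin{equation}\label{der}
A(H_t(z))=A(z)H_t'(z),\qquad |H_t'(z)-1|\le\frac{\im H_t(z)}{\im z}-1 .
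\end{equation}
The identity is \cite[Lemma 5.3]{Has}, and the inequality is (\ref{pick}) for the function $H_t(z)-z$.

\begin{lem}\label{harnack}
Let $z=x+iy$ and $\zeta$ belong to $\C_+$.
\begin{itemize}
\item[$(1)$] $|A(\zeta)|\le|A(z)|\exp(|\zeta-z|/\min\{y,\im\zeta\})$, and $|A(x+iy)|/y$ is nonincreasing in $y$.
\item[$(2)$] If $t|A(z)|\le y/2$, then $|H_s(z)-z|\le2t|A(z)|$ for $s\le t$.
\item[$(3)$] If $|H_t(z)-z|\le y$, then $t|A(z)|\le e|H_t(z)-z|$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $A\not\equiv0$, so that $A$ has no zeros in $\C_+$. Then (1) follows from $|A'/A|\le1/\im z$. If $y\,l(s)$ is the length of the orbit of $z$ up to time $s$, then $l'\le e^{l}|A(z)|/y$ by (1), and integration gives (2). For (3), write $t=\int_z^{H_t(z)}d\zeta/A(\zeta)$ as an integral over a segment and use (1).
\end{proof}

For a smooth function $f$ put
\begin{gather*}
f[u,v,v]=\frac{f(u)-f(v)-f'(v)(u-v)}{(u-v)^2},\qquad f[v,v,v]=\tfrac12f''(v),\\
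Lf(v)=\gamma f'(v)+\int\Big(f[u,v,v]+\frac{u}{1+u^2}f'(v)\Big)\rho(du).
\end{gather*}
This is the generator of the Markov process associated with the semigroup \cite{FM,FHS}. We need only the following identity.

\begin{lem}\label{forward}
If $f_s(v)$ is smooth and compactly supported in $(s,v)\in[0,t]\times\R$, then
\[
\int f_t\,d\mu_t=f_0(0)+\int_0^t\!\!\int(\partial_s+L)f_s\,d\mu_s\,ds .
\]
\end{lem}
\begin{proof}
For $e_z(v)=(z-v)^{-1}$ with $z\notin\R$ we have
\[
(1+u^2)e_z[u,v,v]+ue_z'(v)=\frac{1+uz}{(z-u)(z-v)^2}.
\]
For bounded $z$ this is $O(|\im z|^{-3})$, uniformly in $u,v$. It gives $Le_z=-A(z)e_z^2$, so $\int Le_z\,d\mu_s=A(z)G_s'(z)=\partial_sG_s(z)$.

We now use the Helffer--Sj\"ostrand representation. Let $\tilde f_s(x+iy)$ be $\sum_{k=0}^3f_s^{(k)}(x)(iy)^k/k!$ multiplied by a cutoff in $y$. Then $\bar\partial\tilde f_s$ and its $s$-derivative are $O(|y|^3)$, and $f_s=-\pi^{-1}\iint\bar\partial\tilde f_s(z)\,e_z\,dx\,dy$. The claim follows from Fubini's theorem.
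\end{proof}

\section{Comparison of a semigroup with its L\'evy measure}\label{comp}
The next proposition allows the orbit to travel far horizontally, provided that its height changes little. Applying a generator to test functions is a standard way to estimate moments of L\'evy-type processes; see \cite{BKS,Kuh}. Here the test function moves with the orbit.

\begin{prop}\label{local}
For $0<a<a'$ there are $\eta_0,C>0$ such that the following holds for every semigroup and $\eta\le\eta_0$. Let $z=x+ir\in\C_+$ and $x_s=\re H_s(z)$. If $\im H_t(z)\le(1+\eta)r$ and $r\le\eta|H_t(z)|$, then
\begin{align}
\mu_t(I(x,ar))&\le\frac{1+C\eta}{|H_t(z)|^2}\int_0^t\rho(I(x_s,a'r))\,ds,\label{up}\\
\mu_t(I(x,a'r))&\ge\frac{1-C\eta}{|H_t(z)|^2}\int_0^t\rho(I(x_s,ar))\,ds.\label{low}
\end{align}
\end{prop}
\begin{proof}
By dilation we may take $r=1$. All constants depend only on $a,a'$. Put
\[
\omega=H_t(z),\quad\zeta_s=H_{t-s}(z),\quad\xi_s=\re\zeta_s,\quad J_s=I(\xi_s,a'),\quad k(s)=\int\frac{\rho(du)}{|u-\zeta_s|^2}.
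\]
By (\ref{pick}), $\alpha(s):=\int_0^sk\le\log\im\omega\le\eta$.

Let $\sigma=(a'-a)/4$. Fix a smooth nonincreasing $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,a+\sigma]$, is positive exactly on $(-\infty,a+2\sigma)$, and is convex on $[a+2\sigma-2\kappa,\infty)$ for some $\kappa>0$. Let
\[
f_s(v)=\chi(|v-\xi_s|+\lambda(s)),\qquad\lambda(s)=\pm M\alpha(s),
\]
where $M$ is a large constant and $M\eta_0\le\sigma$. Then $f_s=1$ on $I(\xi_s,a)$, and $\supp f_s$ has distance at least $\sigma$ from $\R\setminus J_s$. Also $f_0(0)=0$, since $|\zeta_0|=|\omega|\ge1/\eta$.

\textit{Step 1.} The function $B_s(\zeta)=A(\zeta)-\int_{J_s}(u-\zeta)^{-1}\rho(du)$ is analytic across $J_s$. Splitting the integral in $L$ and using $\xi_s'=-\re A(\zeta_s)$, we obtain
\begin{equation}\label{split}
\begin{split}
(\partial_s+L)f_s(v)={}&\int_{J_s}f_s[u,v,v]\,\rho(du)+(\re A(\zeta_s)-B_s(v))f_s'(v)\\
&-B_s'(v)f_s(v)-\lambda'(s)|f_s'(v)|,
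\end{split}
\end{equation}
where the last three terms are zero outside $\supp f_s$. For $v\in\supp f_s$ and $u\notin J_s$ we have $|u-v|\asymp|u-\zeta_s|$. Hence
\begin{equation}\label{coef}
\rho(J_s)\lesssim k(s),\qquad0\le B_s'(v)\lesssim k(s),\qquad|A(\zeta_s)-B_s(v)|\lesssim k(s).
\end{equation}
For the last bound, insert $B_s(\zeta_s)$ and use the first.

\textit{Step 2.} We claim that
\begin{equation}\label{avg}
|\omega|^2\int f_s[u,v,v]\,\mu_s(dv)=f_s(u)+O(\eta)\qquad(u\in J_s).
\end{equation}
Let $Y(v)=\omega/(\zeta_s-v)$. Since $G_s(\zeta_s)=1/\omega$,
\[
\int Y\,d\mu_s=1,\qquad\int|Y|^2d\mu_s=\frac{\im\omega}{\im\zeta_s}\le1+\eta .
\]
Thus $\int|Y-1|^2d\mu_s\le\eta$ and $\int_{|Y|>2}|Y|^2d\mu_s\le4\eta$. The left side of (\ref{avg}) is $\int|Y|^2q\,d\mu_s$ with $q(v)=|\zeta_s-v|^2f_s[u,v,v]$, and $|q|\lesssim1$ on $\R$. Where $|Y|\le2$ we have $|\zeta_s-v|\ge1/(2\eta)$, so
\[
q(v)=f_s(u)\frac{|\zeta_s-v|^2}{(u-v)^2}=f_s(u)+O(\eta).
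\]
This proves (\ref{avg}).

\textit{Step 3.} Take $\lambda=M\alpha$. By (\ref{coef}), the last three terms of (\ref{split}) have a nonpositive sum if $M$ is large. Lemma \ref{forward} and (\ref{avg}) give (\ref{up}).

\textit{Step 4.} For all $u,v$ we have
\begin{equation}\label{convex}
f_s[u,v,v]\ge-C(f_s(v)+|f_s'(v)|).
\end{equation}
If $|u-v|\ge\kappa$, this follows from $f_s(u)\ge0$. If $|u-v|<\kappa$, then either $f_s$ is convex on $I(v,\kappa)$, or $f_s(v)\ge\chi(a+2\sigma-\kappa)>0$. In the second case we use the boundedness of $\chi''$.

Take $\lambda=-M\alpha$ and use (\ref{convex}) for $u\in J_s\setminus I(\xi_s,a)$. For large $M$, (\ref{split}) and (\ref{coef}) give
\[
(\partial_s+L)(e^{M\alpha(s)}f_s)(v)\ge e^{M\alpha(s)}\int_{I(\xi_s,a)}f_s[u,v,v]\,\rho(du).
\]
Now Lemma \ref{forward} and (\ref{avg}) give (\ref{low}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose a small $\delta$, then $\theta$ small in terms of $\delta$, and then $\eta$ small in terms of both. The function $r(x)=\theta r_U(x)$ is $\theta$-Lipschitz, and $r(x)\le\theta|x|$. Let $E^*$ be the open set of those $x\in U$ for which $I(x,r(x))$ meets $E$.

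Fix $x\in E^*$ and write $r=r(x)$, $z=x+ir$. Lemma \ref{harnack}(1), (2) give $|H_s(z)-z|\le C_\theta\eta r$ for $s\le t$. Apply Proposition \ref{local} with $a=1$, $a'=1+\delta$, and $2\theta$ in place of $\eta$. Since $u^2/|H_t(z)|^2=1+O(\theta)$ on $I(x,2r)$, we get
\begin{align*}
\mu_t(I(x,r))&\le(1+\delta)\,t\nu(I(x,(1+2\delta)r)),\\
t\nu(I(x,(1-\delta)r))&\le(1+\delta)\,\mu_t(I(x,(1+\delta)r)).
\end{align*}
Integrate over $E^*$ with respect to $dx/(2r(x))$. For $v\in U$ and $0<c\le2$, the set $\{x\in U;\ |x-v|<cr(x)\}$ has measure $c(1+O(\theta))$, by the Lipschitz property. It lies in $E^*$ if $v\in E$ and $c\le1$. Fubini's theorem gives both inequalities with the factor $1+O(\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tail}]
For fixed $0<c<c'$ take $U=(cx,\infty)$ and $E=(c'x,\infty)$. Then $r_U(v)\ge(1-c/c')v$ on $E$. Since $A(z)=o(|z|)$ nontangentially, Theorem \ref{A} applies for large $x$.
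\end{proof}

\section{Moments determined by the L\'evy measure}\label{suffB}
Put $w(u)=d_u(u)=|u|/\sqrt{g(u)}$.

\begin{lem}\label{D}
Let $g$ be a weight and $x,u\ne0$.
\begin{itemize}
\item[$(1)$] $d_u(x)\le\min\{|x|,|u|\}$ and $d_u(x)\le w(u)\le d_u(x)+|x-u|$. Moreover, $D$ and $D_+$ are bounded away from $0$ near infinity.
\item[$(2)$] If $h\ge d_u(x)$, then $|xu|/|x+ih-u|\le\sqrt2\,d_u(x)g(u)$.
\item[$(3)$] Suppose that, for some $\delta>0$, $g(x')\lesssim g(x)$ whenever $|x'-x|\le\delta D(x)$. Then for each $K>0$ we have $g(x')\asymp g(x)$ whenever $|x'-x|\le\min\{KD(x),|x|/2\}$. The same holds for $D_+$ on $(0,\infty)$.
\end{itemize}
\end{lem}
\begin{proof}
Write $y=d_u(x)$, $d=|x-u|$ and $m=\min\{|x|,|u|\}$. Then $y(y+d)\le|xu|\le m(m+d)$, so $y\le m$. Hence $|u/x|$ lies between $y/(y+d)$ and $(y+d)/y$. The bounds for $w(u)$ follow from $w(u)^2=|u/x|\,y(y+d)$. Also $d_1(x)\to1/g(1)$ as $|x|\to\infty$. This proves (1), and (2) is immediate from (\ref{du}).

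For (3), let $|v-x|\le\min\{KD(x),|x|/2\}$. Choose $u$ with $y$ close to $D(x)$ and put $y'=y/(2K+2)$. Then $y'+|v-u|\le(K+1)(y+d)$, so
\[
y'(y'+|v-u|)\le\tfrac12y(y+d)\le|vu|/g(u).
\]
Therefore $D(v)\ge D(x)/(2K+2)$. We can thus pass from $x$ to $x'$, or back, in a bounded number of steps to which the hypothesis applies.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{B}]
Assume (\ref{star}). Let $\eta<1$ be given by Theorem \ref{A} for $\eps=1$. Fix $t>0$ and suppose that one of $\int g\,d\mu_t$ and $\int_{|u|>1}g\,d\nu$ is finite. We show that the other is finite.

Put $h(x)=\min\{KD(x),|x|/2\}$ and $z=x+ih(x)$. We claim that, for a large $K$,
\begin{equation}\label{small}
t|A(z)|\le\eta h(x)\quad\text{for all large }|x|.
\end{equation}
Where $h(x)=|x|/2$, this follows from $A(z)=o(|z|)$. Let $h(x)=KD(x)$. The constants below do not depend on $K$. If (M3) holds, then (\ref{LK}) and Lemma \ref{D} give
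\[
|A(z)|\lesssim1+D(x)\int_{|u|>1}g\,d\tau\lesssim h(x)/K .
\]
If $\int g\,d\mu_t<\infty$, then
\[
|zG_t(z)-1|\le\int\frac{|u|}{|z-u|}\,\mu_t(du)\lesssim\frac{D(x)}{|x|}\le\frac1{2K}.
\]
Thus $|H_t(z)-z|\lesssim h(x)/K$ for large $K$, and Lemma \ref{harnack}(3) applies. This proves (\ref{small}).

For large $R$ and any $c>0$, let $E=\{x;\ |x|>R,\ g(x)>c\}$ and $U=\bigcup_{x\in E}I(x,h(x))$. Then $r_U\ge h$ on $E$, so Theorem \ref{A} applies by (\ref{small}) and Lemma \ref{harnack}(1). By Lemma \ref{D}(3), $U\subset\{|x|>R/2,\ g>c/C\}$. Integration over $c$ gives
\[
\int_{|x|>R}g\,d\mu_t\le2Ct\int_{|x|>R/2}g\,d\nu,\qquad t\int_{|x|>R}g\,d\nu\le2C\int g\,d\mu_t .
\]
Since $g$ is locally bounded, this completes the proof.
\end{proof}

\section{Time-independence of one-sided moments}\label{suffC}
Let $g$ be nondecreasing and satisfy (\ref{starplus}), and fix $t>0$. We prove that $\int g\,d\mu_t<\infty$ is equivalent to (\ref{M4}). This is the sufficiency in Theorem \ref{C}.

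The function $b$ is nondecreasing, and $b(x)/x$ decreases to $0$. Let $\bar\nu$ be the image of $\nu(du)\,ds$ on $(1,\infty)\times[0,1]$ under $(u,s)\mapsto u-sb(u)$. Then (\ref{M4}) says that $\int g\,d\bar\nu<\infty$. For a large $K$ put
\[
r=\min\{KD_+(x),\,x/K\}.
\]
Throughout, $x$ is large in terms of $K$. Constants do not depend on $x$ or $K$ unless indicated.

\begin{lem}\label{flat}
Suppose that $\int g\,d\mu_t<\infty$ or $\int g\,d\bar\nu<\infty$. Then for $z=v+ir$ with $x-2r\le v\le2x$ there is a real $a\asymp b(x)$ such that
\begin{equation}\label{F}
H_t(z)=z+a+O(r/K).
\end{equation}
\end{lem}
\begin{proof}
If $r=x/K$, then $A(z)$ and $b(x)$ are $o(r)$, and we take $a=b(x)$. So let $r=KD_+(x)$, and note that $1\lesssim r/K$. Put
\[
Q=\{\zeta;\ x-3r\le\re\zeta\le3x,\ r\le\im\zeta\le2r\},\qquad q(u)=\dist(u,Q).
\]
Then
\begin{equation}\label{e}
\frac{xu}{g(u)q(u)}\lesssim\min\{D_+(x),w(u)\}\qquad(u>0).
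\end{equation}
For $u\notin[x,6x]$ this follows from $|x+ir-u|\lesssim q(u)$ and Lemma \ref{D}. For $u\in[x,6x]$ the left side is at most $w(u)^2/r$, and $w(u)\le6w(x)\le6D_+(x)$ by the monotonicity of $g$.

\textit{Case 1: $\int g\,d\mu_t<\infty$.} Let $\phi(z)=\int_{u<0}|u|(z+|u|)^{-1}\mu_t(du)$. Then $\phi(v)=o(1)$ and $\phi(z)=\phi(v)(1+O(r/x))$. By (\ref{e}),
\[
zG_t(z)=1-\phi(z)+\int_{u>0}\frac{u}{z-u}\,\mu_t(du)=1-\phi(v)+O\Big(\frac r{Kx}\Big).
\]
Hence $H_t(z)=z+X+O(r/K)$, where $X=v\phi(v)/(1-\phi(v))$.

The function $j(s)=vs/(v+s)$ is increasing, with $j(s)\le s$ and $j(2s)\le2j(s)$. Integrating Corollary \ref{tail} for left tails against $j'(s)\,ds$, we obtain $X+1\asymp b(x)+1$. Thus $a=b(x)(X+1)/(b(x)+1)$ satisfies $a\asymp b(x)$ and $a-X=O(1)$.

\textit{Case 2: $\int g\,d\bar\nu<\infty$.} The measure $\lambda(du)=\int_0^1g(u-sb(u))\,ds\,\nu(du)$ on $(1,\infty)$ is finite. By Lemma \ref{D}(3), $g(u-sb(u))\asymp g(u)$ when $sb(u)\le w(u)/2$. Hence
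\[
\nu(du)\lesssim\Big(1+\frac{b(u)}{w(u)}\Big)\frac{\lambda(du)}{g(u)},
\]
and consequently
\begin{equation}\label{f}
\frac{xu}{q(u)}\,\nu(du)\lesssim(D_+(x)+b(x))\,\lambda(du).
\end{equation}
For $u\le6x$ we used (\ref{e}) and $b(u)\le6b(x)$. For $u>6x$ we used (\ref{e}) together with $q(u)\ge u/2$, $b(u)\le ub(x)/x$ and $g(u)w(u)\ge u$.

Formula (\ref{bdef}) defines $b(\zeta)$ on $Q$, where $\re b(\zeta)\ge b(x)/2$ and $|b(\zeta)|\lesssim b(x)$. For fixed $R>1$, (\ref{LK}) gives on $Q$
\[
A(\zeta)=b(\zeta)+\int_{u>R}\frac{u\zeta}{u-\zeta}\,\nu(du)+O_R(1).
\]
Choose $R$ so that $\lambda(R,\infty)$ is small. Then (\ref{f}) yields
\[
\re A(\zeta)\ge\tfrac14b(x)-C_1r/K,\qquad|A(\zeta)|\lesssim b(x)+r/K\qquad(\zeta\in Q).
\]
If $b(x)\le8C_1r/K$, then (\ref{F}) holds with $a=b(x)$ by Lemma \ref{harnack}(2).

Otherwise the orbit $z_s=H_s(z)$ moves to the right with speed $\asymp b(x)=o(x)$ while it is in $Q$. Before time $t$ it can therefore leave $Q$ only through the top. Let $T\le t$ be a time up to which it stays in $Q$. Then $\int_0^T|u-z_s|^{-2}ds\lesssim1/(b(x)q(u))$. By (\ref{pick}) and (\ref{f}),
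\[
\log\frac{\im z_T}{r}\lesssim\int\frac{\rho(du)}{x^2+u^2}+\int_{[x/2,6x]}\frac{u^2\,\nu(du)}{b(x)q(u)}\lesssim o(1)+\lambda[x/2,\infty)=o(1).
\]
So the orbit stays in $Q$ up to time $t$, and (\ref{F}) holds with $a=\re z_t-v$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{C}]
Assume that one of the two integrals in Lemma \ref{flat} is finite. By (\ref{F}) and (\ref{der}), for $s\le t$,
\[
H_s'(z)=1+O(1/K),\qquad H_s(z)-z=sA(z)(1+O(1/K)).
\]
(A discrete form of this observation appears in \cite[Section 3]{SH}.) Fix $K$ large and put $x_s(v)=\re H_s(v+ir)$. Comparing time $s$ with time $t$, we get for $v\in[x-2r,2x]$
\[
\tfrac12\le x_s'(v)\le2,\qquad sb(x)/C-r\le x_s(v)-v\le Csb(x)+r .
\]
Apply Proposition \ref{local} with the parameters $1$ and $2$ at $v+ir$, and integrate over these $v$ with respect to $dv/r$. With $p_s=x_s(x-2r)$ this gives
\[
\mu_t[x,2x]\lesssim\int_0^t\nu(p_s-2r,\infty)\,ds,\qquad\int_0^t\nu[p_s,\tfrac32x]\,ds\lesssim\mu_t(x-4r,\infty).
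\]
By Corollary \ref{tail}, $\mu_t(2x,\infty)\lesssim\nu(\frac32x,\infty)\lesssim\mu_t(x,\infty)$. We may therefore replace both bounded intervals by half-lines.

Put $N(y)=\int_0^1\nu(y+sb(x),\infty)\,ds$. The integrand is nonincreasing in $s$. Hence multiplying $b(x)$, or the length of the time interval, by a constant changes $N(y)$ by a bounded factor. It follows that
\[
\mu_t[x,\infty)\lesssim N(x-5r),\qquad N(x-r)\lesssim\mu_t(x-4r,\infty).
\]
For large $y$, the set $\{u>1;\ u-sb(u)>y\}$ contains $(y+2sb(y),\infty)$ and is contained in $(y+sb(y),\infty)$. Thus $\bar\nu(y,\infty)\asymp N(y)$ for $x/2\le y\le x$, and
\[
\mu_t[x,\infty)\lesssim\bar\nu(x-5r,\infty),\qquad\bar\nu[x,\infty)\lesssim\mu_t(x-5r,\infty).
\]
By Lemma \ref{D}(3), $g\ge g(x)/C_K$ on $(x-5r,\infty)$. The level sets of $g$ are half-lines, so for a large $R$ and all $c>0$,
\[
\mu_t(\{g>c\}\cap(R,\infty))\lesssim\bar\nu(\{g>c/C_K\}).
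\]
The same holds with the two measures exchanged. Integration over $c$ shows that both integrals are finite.
\end{proof}

\section{Necessity of the conditions}\label{nec}
\subsection{L\'evy measures with separated atoms}
Let $\beta\in\R$, let $p_k\ne0$ be distinct real numbers with $|p_k|\to\infty$, and let $m_k>0$ be summable. The vector field
\[
A(z)=-\beta+\sum_k\frac{m_kp_kz}{p_k-z}
\]
has L\'evy measure $\sum m_k\delta_{p_k}$. Put $c_k=m_kp_k^2$ and $A_k(z)=A(z)-c_k/(p_k-z)$.

\begin{defi}
The field is \emph{$\eta$-separated} if for each $k$ there is a real $\ell_k$ with $0<|\ell_k|\le\eta|p_k|$ such that $A_k$ is analytic on $\Delta_k=\{|z-p_k|\le100|\ell_k|\}$ and one of the following holds.
\begin{itemize}
\item[(S)] $\ell_k=\sqrt{c_k}$, and $|A_k|\le\eta\ell_k$ on $\Delta_k$.
\item[(T)] $\eps_k:=c_k/\ell_k^2\le\eta$, and $|A_k+\ell_k|\le\eta|\ell_k|$ on $\Delta_k$.
\end{itemize}
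We then define intervals
\[
\begin{array}{lll}
W_k=p_k+\ell_k[-2,2],&V_k=p_k+\ell_k[-3,3]&\text{in case (S)},\\
W_k=p_k+\ell_k[-2\eps_k,2],&V_k=p_k+\ell_k[-\eps_k/2,3]&\text{in case (T)}.
\end{array}
\]
\end{defi}

\begin{lem}\label{density}
There is an absolute constant $\eta>0$ such that every $\eta$-separated field satisfies
\begin{equation}\label{dens}
\mu_1\lesssim\sum_k\frac{m_k}{|\ell_k|}1_{W_k}\,dx\ \text{ outside one point},\qquad\sum_k\frac{m_k}{|\ell_k|}1_{V_k}\,dx\lesssim\mu_9 .
\end{equation}
\end{lem}
\begin{proof}
Fix $k$ and omit it from the notation. In the coordinate $\zeta=(z-p)/\ell$ the flow has speed at most $2$ on $1\le|\zeta|\le100$. So an orbit with $|\zeta_0|\le4$ satisfies $|\zeta_s|\le22$ for $s\le9$. In particular $|\im G_s(z)|\asymp|\ell|p^{-2}|\im\zeta_s|$. By Stieltjes inversion, $\mu_s$ is absolutely continuous on $I(p,4|\ell|)$, and we can bound its density by letting $\im\zeta_0\to0$. By symmetry we take $\im\zeta_0>0$.

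\textit{Case} (S). Here $\frac d{ds}\zeta_s^2=-2+O(\eta)$ and $\ell p^{-2}=m/\ell$. The upper bound on $W$ follows from $|\zeta_1|\le22$. For $\zeta_0$ near $[-3,3]$ we have $\re\zeta_9^2\le-8$, which gives the lower bound on $V$. A real orbit starting outside $W$ cannot reach $\zeta=0$ by time $1$.

\textit{Case} (T). Here $\frac d{ds}\zeta_s=-\eps/\zeta_s-e(\zeta_s)$, where $e$ is analytic, real on the real axis, and $|e-1|\le\eta$. By Rouch\'e's theorem, $\eps+\zeta e(\zeta)$ has exactly one zero $-a$ in the disc. It is real, and $a=\eps(1+O(\eta))$. Thus
\[
\frac{\zeta}{\eps+\zeta e(\zeta)}=P'(\zeta)-\frac{\kappa}{\zeta+a},\qquad\kappa=\eps(1+O(\eta)),\quad P(-a)=0,
\]
and $P'=1+O(\eta)$ by the maximum principle. Integration along the orbit gives
\begin{equation}\label{abel}
P(\zeta_s)-\kappa\log(\zeta_s+a)=P(\zeta_0)-\kappa\log(\zeta_0+a)-s .
\end{equation}
Since $\im P(\zeta)=(1+O(\eta))\im\zeta$, imaginary parts give $\limsup\im\zeta_1\le4\eps$ as $\im\zeta_0\to0$.

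Let $\zeta_0$ tend to a point of $[-\eps/2,3]$. Then $\arg(\zeta_0+a)\to0$, and real parts in (\ref{abel}) give
\[
\re P(\zeta_9)\le4-9+O(\eps\log(1/\eps))<-4 .
\]
Hence $\arg(\zeta_9+a)\ge\pi/2$, and imaginary parts give $\liminf\im\zeta_9\ge\eps$. As $|\ell|p^{-2}\eps=m/|\ell|$, these are the required bounds on $W$ and $V$. Again a real orbit starting outside $W$ cannot reach $0$ by time $1$. Indeed, the velocity is negative at $\zeta=-2\eps$, and it is $-1+O(\eta)$ on $[\frac12,2]$.

Thus real orbits starting outside $\bigcup W_k$ avoid the poles up to time $1$. They do not escape to infinity, since $A(x)=O(|x|)$ far out on a half-line without poles. So $H_1$ is analytic, real and injective on $\R\setminus\bigcup W_k$. On this set $\mu_1$ can charge only a zero of $H_1$. Finally, the $V_k$ are disjoint, because $\Delta_k$ contains only one pole.
\end{proof}

\subsection{Choice of the atoms}
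A \emph{bad sequence} consists of points $x_n,x_n',u_n$ such that, with $y_n=d_{u_n}(x_n)$,
\[
|x_n|\to\infty,\qquad w(x_n)\le2y_n,\qquad|x_n'-x_n|=o(y_n),\qquad g(x_n')/g(x_n)\to\infty .
\]

\begin{lem}\label{bad}
If $(\ref{star})$ fails, there is a bad sequence of one of the following types:
\begin{itemize}
\item[{\rm(i)}] $y_n$ is bounded;
\item[{\rm(ii)}] $u_n=x_n$ and $y_n\to\infty$;
\item[{\rm(iii)}] $y_n\to\infty$ and $y_n\lesssim|x_n-u_n|$.
\end{itemize}
If $g$ is nondecreasing and $(\ref{starplus})$ fails, the same holds with $0<u_n\le x_n<x_n'$.
\end{lem}
\begin{proof}
By Lemma \ref{D}(3), there are points with $|x_n'-x_n|\le D(x_n)/n$ and $g(x_n')\ge ng(x_n)$. Local boundedness gives $|x_n|\to\infty$. Choose $u_n$ with $y_n\ge D(x_n)/2$. If no subsequence has type (i) or (iii), then $y_n\to\infty$ and $|x_n-u_n|=o(y_n)$.

Recall that $w(u_n)\ge y_n$. If $g(x_n')/g(u_n)$ is unbounded, the pairs $(u_n,x_n')$ give a sequence of type (ii). Otherwise $g(u_n)/g(x_n)\to\infty$. Then $w(x_n)\ge(1-o(1))w(u_n)$, and the pairs $(x_n,u_n)$ give such a sequence.

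The proof for $D_+$ is the same. We can take $u_n\le x_n$, because for $u>x>0$ we have $w(x)(w(x)+u-x)\ge xu/g(x)\ge xu/g(u)$, so that $d_u(x)\le w(x)$.
\end{proof}

We build separated fields from blocks of one or two atoms. The $n$th block is attached to a small number $\theta=\theta_n\le2^{-n}$ and to a term $(x,x',u,y)$ of the bad sequence satisfying
\begin{equation}\label{far}
|x'-x|\le\theta^5y,\qquad g(x')\ge\theta^{-5}g(x).
\end{equation}
According to the type, we allow the following blocks.
\begin{itemize}
\item[(i)] Here $\beta=\pm1$. The block is one atom of mass at most $\theta/g(x)$, within distance $2$ of $x$. It will satisfy (T) with $\ell=\beta$.
\item[(ii)] Here $\beta=0$. The block is one atom of mass $\theta/g(x)$, within distance $2\sqrt\theta\,y$ of $x$. It will satisfy (S), with $\ell\asymp\sqrt\theta\,y$.
\item[(iii)] Here $\beta=0$. Choose $\alpha\in\{\theta,\theta^2\}$ and put
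\[
\ell(\alpha)=\frac{\alpha ux}{g(u)(x-u)},\qquad\text{so that}\quad\alpha y\le|\ell(\alpha)|\lesssim\alpha y .
\]
The first atom is at $u$, has mass $\alpha/g(u)$, and will satisfy (S). The second has mass at most $4\theta\alpha^2/g(x)$ and lies within distance $2|\ell(\alpha)|$ of $x$. It will satisfy (T) with $\ell=\ell(\alpha)$.
\end{itemize}

\begin{lem}
The numbers $\theta_n$ and a subsequence of the bad sequence can be chosen so that every field made of such blocks is $\eta$-separated.
\end{lem}
\begin{proof}
Consider first a single block. The ratio $|\ell/p|$ is small for each atom. The atom's own contribution to $A_k$ is $-c/p$, of modulus at most $\ell^2/|p|$. In type (i) we have $c\lesssim\theta w(x)^2=O(\theta)$. This settles types (i) and (ii).

In type (iii) put $d=|x-u|$. The second atom has $c\lesssim\theta\alpha^2y^2\le\theta\,\ell(\alpha)^2$. On its disc $|z-x|\lesssim\theta\min\{d,|x|\}$, so the first atom contributes $-\ell(\alpha)(1+O(\theta))$ to $A$. The first atom has $\ell=\sqrt\alpha\,w(u)$, and Lemma \ref{D}(1) gives $\sqrt\alpha\,y\le\ell\lesssim\sqrt\theta\,d$. On its disc the second atom contributes at most a constant times
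\[
\frac{c|u|}{|x|d}\lesssim\theta\alpha^2y\,\frac{y+d}{d}\lesssim\theta\ell .
\]
So a single block satisfies the conditions with $\eta/2$ if $\theta$ is small and the term lies far enough out.

Now choose the blocks inductively. At each stage fix $\theta_n$ first. Then take the term so far out that (\ref{far}) holds and its atoms have modulus at least ten times that of all earlier atoms. This is possible in type (iii) because $|u|\ge y$.

On a disc of a given block, a later atom contributes at most $2m|z|$ to $A$, and an earlier one at most $2m|p|$. The later contributions total less than $\eta|\ell|/4$ if the $\theta_n$ decrease fast enough. In types (ii) and (iii) the same holds for the earlier contributions, since $|\ell|\to\infty$ along the bad sequence for fixed $\theta$. In type (i) we have $|\ell|=1$, and $\sum m_k|p_k|=\sum c_k/|p_k|$ is as small as we wish.
\end{proof}

\subsection{The counterexamples}
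We write $(p,m)$ for an atom at $p$ of mass $m$.

\begin{proof}[Proof of necessity in Theorem \ref{B}]
Suppose that (\ref{star}) fails and that (M1)--(M3) are equivalent for every semigroup. We construct a field II which violates (M3), and one or two fields I, III which satisfy (M3). The sum over the $W_k$ in (\ref{dens}) for II will be dominated by a constant times the sums over the $V_k$ for the others. Since I and III satisfy (M2), Lemma \ref{density} then gives $\int g\,d\mu_1<\infty$ for II, which is a contradiction.

\textit{Type} (i). We may assume that $x'-x$ has a constant sign $\beta$. Let the blocks of I and II be $(x,\theta/g(x))$ and $(x',1/g(x'))$. By (\ref{far}), the mass and the number $\eps$ for II are at most a quarter of those for I. Hence $W^{\rm II}\subset V^{\rm I}$, and the domination holds.

\textit{Type} (ii). Take $(x,\theta/g(x))$ for I and $(x',\theta/g(x))$ for II. By (\ref{far}), the two lengths $\ell$ have ratio close to $1$, and $W^{\rm II}\subset V^{\rm I}$.

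\textit{Type} (iii). Put $m'=1/g(x')$ and take
\[
\begin{array}{c|ccc}
&{\rm I}&{\rm II}&{\rm III}\\\hline
\alpha&\theta&\theta&\theta^2\\
\text{second atom}&(x,\theta^3/g(x))&(x',m')&(x',4\theta m')
\end{array}
\]
These blocks are allowed by (\ref{far}). The first atoms of I and II coincide, and for them $W\subset V$. For the second atoms put $\ell=\ell(\theta)$ and $\eps=m'x'^2/\ell^2$. Since $\ell(\theta^2)=\theta\ell$,
\[
W^{\rm II}=x'+\ell[-2\eps,2],\quad V^{\rm III}=x'+\ell[-2\eps,3\theta],\quad V^{\rm I}\supset x'+\ell[3\theta,2].
\]
The coefficient of $W^{\rm II}$ in (\ref{dens}) is $m'/|\ell|$, and those of $V^{\rm I}$ and $V^{\rm III}$ are no smaller. This gives the domination.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{C}]
Suppose that (\ref{starplus}) fails. Take a positive bad sequence as in Lemma \ref{bad}, of type (ii) if one exists.

In type (i) take $\beta=1$ and the atom $(x-2,\theta/g(x))$. In type (ii) take $(x/(1+2\sqrt m),m)$ with $m=\theta/g(x)$. In type (iii) take $\alpha=\theta$ and the second atom $(x-2\ell(\theta),\theta^3/g(x))$. Here $\ell(\theta)>0$ because $0<u<x$.

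In each case this atom satisfies $p+2\ell=x$. Hence $W\subset(-\infty,x]$, while $V$ contains $[x+\ell/2,x+\ell]\subset[x',\infty)$. By Lemma \ref{density}, its contribution to $\int g\,d\mu_1$ is at most $Cmg(x)\le C\theta$. Its contribution to $\int g\,d\mu_9$ is at least $mg(x')/C\ge1/C$.

It remains to bound the contribution of the first atoms in type (iii). No positive bad sequence of type (ii) exists in this case. So there is $C$ such that $g(u+w(u)/C)\le Cg(u)$ whenever $u>0$ and $w(u)\ge C$. Thus all but finitely many first atoms contribute $O(\theta)$ to $\int g\,d\mu_1$. Summing over the blocks, we obtain $\int g\,d\mu_1<\infty=\int g\,d\mu_9$.
\end{proof}

\section{Examples and connection to classical probability}\label{ex}
\begin{exa}
Since $D(x)\le|x|$, condition (\ref{star}) holds if $g(x')\lesssim g(x)$ for $|x'-x|\le|x|/2$. This covers logarithmic moments and moments of every real order $p>0$, whether one-sided or two-sided. Moreover, by Corollary \ref{tail}, if $\mu_t(x,\infty)$ or $\nu(x,\infty)$ is regularly varying, then $\mu_t(x,\infty)\sim t\nu(x,\infty)$.
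\end{exa}

\begin{exa}
If $x^2\lesssim g(x)$, then $w$ is bounded, and $D\asymp1$ near infinity by Lemma \ref{D}(1). Condition (\ref{star}) then says that $g(x+y)\lesssim g(x)$ for $|y|\le1$. For $g(x)=\exp(|x|^q)$ it holds exactly when $q\le1$.
\end{exa}

\begin{exa}
Let $q>0$ and $p\ge0$. Put $g(x)=\exp(x^q)$ for $x\ge0$ and $g(x)=(1+|x|)^p$ for $x<0$. For $u<0<x$ we have $d_u(x)\asymp x|u|/((x+|u|)g(u))$, while $D_+$ is bounded. Hence $D(x)\asymp x^{\max\{1-p,0\}}$ as $x\to+\infty$, and (\ref{star}) holds exactly when $q\le\min\{p,1\}$.

For $p=0$ it never holds. By Theorem \ref{C}, finiteness of this one-sided moment is still time-independent for all semigroups exactly when $q\le1$.
\end{exa}

\begin{exa}
Apply Theorem \ref{C} to $g(x)=1+e^{cx}$ with $c>0$. For every semigroup and every $t>0$,
\[
\int e^{cx}\mu_t(dx)<\infty\quad\Longleftrightarrow\quad\int_{(1,\infty)}\frac{e^{cu}}{1+b(u)}\,\nu(du)<\infty .
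\]
The denominator is unbounded exactly when $\int_{u<-1}|u|\,\nu(du)=\infty$. Thus a heavy left tail of $\nu$ makes the right tail of $\mu_t$ lighter.
\end{exa}

Finally, let $\Lambda_M$ be the monotone Bercovici--Pata bijection \cite{Has}. It sends the classical infinitely divisible law with pair $(\gamma,\tau)$ to the measure $\mu_1$ with the same pair. By \cite[Theorem 8.1(9)]{Has}, it preserves finiteness of moments of even order. The following result gives the full extent of this property among submultiplicative weights.

\begin{cor}
Let $g$ be a submultiplicative weight. The equivalence
\[
\int g\,d\mu<\infty\quad\Longleftrightarrow\quad\int g\,d\Lambda_M(\mu)<\infty
\]
holds for all classical infinitely divisible $\mu$ if and only if $g$ satisfies $(\ref{star})$.
\end{cor}
\begin{proof}
By Kruglov's theorem, the left side is (M3). The measure $\mu_t$ has the pair $(t\gamma,t\tau)$. So the equivalence for all pairs amounts to the equivalence of (M1)--(M3) for all semigroups, and Theorem \ref{B} applies.
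\end{proof}

\end{document}
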